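# Counting the particles of a gauge-Higgs theory beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fröhlich-Morchio-Strocchi (FMS) mechanism predicts that the gauge-invariant spectrum of a Higgs theory can have different multiplicities than the perturbative one. This has been proposed as a constraint on new physics, but the prediction has rested on operator expansions and simulations. Here it is proved for weakly coupled four-dimensional lattice theories in infinite volume. The compact connected gauge group and the Higgs representation are arbitrary, provided the potential is minimized on one non-degenerate gauge orbit with finite Abelian stabilizer. Below the two-particle threshold, local gauge-invariant operators create exactly the singlets of the stabilizer, with their tree-level masses in the weak-coupling limit. Consequently, multi-doublet models with such a vacuum have no additional $W$ bosons, and there are theories with a simple gauge group whose mass gap is twice the perturbative one.

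## I. The situation in the standard model and beyond

The elementary $W$ and Higgs fields are gauge-dependent, so the observed particles have to be described by composite operators. Fröhlich, Morchio and Strocchi [1] explained why perturbation theory nonetheless gives the correct masses. When a composite operator is expanded around a minimum of the Higgs potential, its leading non-constant term can be an elementary field. In the weak sector of the standard model every physical field is obtained in this way.

Maas [2] observed that the multiplicities need not match in other theories, and proposed to constrain models on this basis. He stressed that the argument requires non-perturbative confirmation. The expansion has since been worked out for 2-Higgs-doublet models [3] and for many grand-unified structures [4,5]. The resulting rule is that only singlets of the unbroken subgroup $H$ appear. Whether all singlets appear is a further question raised in [5]. Simulations support the picture, see [6] and the review [7].

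The rigorous results address other questions. A mass gap is known in the Osterwalder-Seiler-Fradkin-Shenker region [8], and at weak coupling in Abelian Higgs models [9,10]. Gaussian scaling limits are known for completely broken non-Abelian groups [11,12]. Particle states have been constructed at strong coupling and in models with discrete gauge group, see e.g. [13,14].

Neither a gap nor a Gaussian limit determines multiplicities. For example, a state whose overlap with every given operator vanishes with the coupling is invisible in such a limit. To show that a particle is absent, all operators have to be controlled at once, at non-zero coupling and in infinite volume. To my knowledge this has not been done for a weakly coupled non-Abelian Higgs theory.

It is done here for finite Abelian $H$. This covers complete breaking, where the two spectra agree, as well as theories in which they differ. The proof combines known tools: Combes-Thomas bounds [15], random-walk expansions [16], a polymer expansion [17], and the one-particle-irreducible analysis of constructive field theory [13,18]. The main additional difficulty is the long-range Aharonov-Bohm interaction between $H$-vortices and the gauge bosons charged under $H$.

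## II. The gauge-invariant spectrum

### A. Setup and result

Let $G\subset U(N)$ be a compact connected Lie group with Lie algebra $\mathfrak g$, and let $\|X\|^2=\operatorname{tr}X^\dagger X$. The Higgs field $\phi$ lies in a real orthogonal representation, which may be reducible. The potential $V$ is smooth and invariant, and for some vector $v$ and some $c>0$

$$V(v)=0,\qquad V(\phi)\ge c\,\operatorname{dist}(\phi,Gv)^2 .\tag{1}$$

The stabilizer $H$ of $v$ is assumed to be **finite and Abelian**. On $\mathbb Z^4$ take the Wilson action

$$S=\frac1{g^2}\Big[\frac12\sum_P\|1-U_P\|^2+\frac12\sum_{x,\mu}|\phi_x-U_{x\mu}\phi_{x+\mu}|^2+\sum_xV(\phi_x)\Big].\tag{2}$$

The infinite-volume limit is taken along boxes $\Lambda$, with $U=1$ and $\phi=v$ on the boundary and outside.

Let $\mathfrak n=(\mathfrak gv)^\perp$. The tree-level masses $M^2>0$ are the eigenvalues of the form $|Xv|^2$ on $\mathfrak g$ and of the Hessian $V''(v)$ on $\mathfrak n$. The corresponding energies at spatial momentum $p$ are given by

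$$4\sinh^2(\omega/2)=M^2+\sum_{i=1}^34\sin^2(p_i/2).$$

Let $m$ be the smallest energy at $p=0$ among *all* fields. Let $\omega_1(p)\le\dots\le\omega_n(p)$ be the energies of the *$H$-singlets*, with each vector counted three times, so that

$$n=3\dim\mathfrak g^H+\dim\mathfrak n^H .$$

Put $\omega_j=\infty$ for $j>n$.

An observable is a gauge-invariant function of finitely many variables which is polynomially bounded in $\phi$. For observables $F,F'$ supported at non-negative times define

$$\mathcal G_{FF'}(t,p)=\sum_{\vec x}e^{-ip\cdot\vec x}\langle\Theta F\,;F'_{(t,\vec x)}\rangle .$$

Here $\Theta$ is time reflection combined with complex conjugation, the subscript denotes a translation, and the semicolon denotes the connected part.

By reflection positivity in the plane $x_0=0$, the form $\mathcal G(0,p)$ is positive semi-definite. It defines the Hilbert space of all states of momentum $p$ created by observables, with the vacuum removed. On this space $\mathcal G_{FF'}(t,p)=(F,T_p^tF')$ for a self-adjoint contraction $T_p$. These statements hold for every $p$, because $\mathcal G$ will be seen to be continuous in $p$. Let $e^{-E_1(p)}\ge e^{-E_2(p)}\ge\dots$ be the min-max values of $|T_p|$.

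**Theorem.** *For sufficiently small $g$ the infinite-volume limit exists, is translation invariant, and has exponentially decaying correlations. As $g\to0$ with everything else fixed, the following holds.*

*(a) Uniformly in $p$ and $j$,*

$$\min\{E_j(p),2m\}-\min\{\omega_j(p),2m\}\to0 .$$

*In particular, below any fixed energy less than $2m$ the spectrum consists of at most $n$ eigenvalues once $g$ is small.*

*(b) For every $j$, $E_j(0)\to\min\{\omega_j(0),2m\}$. Thus the threshold $2m$ is sharp, even if $m$ belongs to a non-singlet.*

*(c) For a polynomial gauge-invariant operator $O$, the correlator of $O/g$ tends to the free correlator of the linear term in its FMS expansion. At $p=0$, the states belonging to a tree-level energy below $2m$ transform under the cubic group and the global symmetries like the singlet fields of that energy.*

The rest of this section is the proof. Fix any $a$ with $0<a<m$. A large length $L$ will be chosen first, and then $g$ will be taken small. The constants $c,C$ are independent of $L$, $g$, $\Lambda$ and the field configuration, while $C_L$ may depend on $L$.

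### B. Unitary gauge

Almost every $\phi$ has a unique nearest point on $Gv$. A gauge transformation therefore brings $\phi_x$ to the form $v+g\eta_x$, with $\eta_x\in\mathfrak n$ and $\operatorname{dist}(\phi_x,Gv)=g|\eta_x|$. The Jacobian is the modulus of a polynomial in $g\eta_x$ which does not vanish at zero.

Almost every link variable is uniquely $U=e^{gW}h$. Here $h\in H$ is the element nearest to $U$ in the bi-invariant metric, and $gW$ is the shortest logarithm of $Uh^{-1}$. The Jacobian is bounded, and is continuous and positive at zero. The ranges of $g\eta$ and $gW$ contain neighborhoods of zero. By compactness, $|e^{gW}v-v|\ge cg\|W\|$ on the range of $W$.

Write $\xi_x=(\eta_x,W_{x0},\dots,W_{x3})$. A residual $H$ gauge symmetry remains, with gauge field $h$ and matter field $\xi$. Let $f_P\in H$ be the flux of $h$ through the plaquette $P$.

Assign to $P$ its plaquette term, $1/6$ of the hopping terms of its links, and $1/24$ of the potential at its corners. Call the sum $S_P$. Distribute the Jacobians, normalized to one at zero, and the indicator functions of the ranges in the same way, giving $J_P$. The weight is then $\prod_PJ_Pe^{-S_P}$.

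The potential controls $\eta$ by (1). The hopping term then controls $W$ by the triangle inequality. Finally $\|U_P-f_P\|\le g\sum_{l\in P}\|W_l\|$. Hence, wherever $J_P\neq0$,

$$S_P\ge c|\xi|_P^2+c\,g^{-2}\,\mathbf 1[f_P\ne1],\tag{3}$$

where $|\xi|_P^2$ is the sum of the squares of the variables on $P$.

With $\nabla_\mu\psi_x=h_{x\mu}\psi_{x+\mu}-\psi_x$, define for every $h$

$$Q=\tfrac12(\xi,K_h\xi)=\frac12\sum_x\Big[\sum_{\mu<\nu}\|\nabla_\mu W_\nu-\nabla_\nu W_\mu\|^2+\sum_\mu\big(|W_\mu v|^2+|\nabla_\mu\eta|^2\big)+\eta\cdot V''\eta\Big].$$

Split it in the same way into terms $0\le Q_P\le C|\xi|_P^2$. If $f_P=1$, then $S_P\to Q_P$ and $J_P\to1$ locally uniformly as $g\to0$. Set

$$k_P=J_Pe^{Q_P-S_P}-\mathbf 1[f_P=1].$$

By (3) there is a fixed $\theta\in(0,1)$ such that

$$|k_P|\le\nu_g(|\xi|_P)\,e^{(1-\theta)Q_P},\tag{4}$$

where $\nu_g\le C$ and $\nu_g\to0$ locally uniformly. Let $\mathbb E_{\Delta_h}$ be the Gaussian expectation with covariance $\Delta_h=K_h^{-1}$, and let $k_X=\prod_{P\in X}k_P$. Then, exactly,

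$$Z\propto\sum_h(\det K_h)^{-1/2}\sum_{X\supset\operatorname{supp}f}\mathbb E_{\Delta_h}[k_X].\tag{5}$$

Observables are generated by inserting $(1+sF)(1+s'F')$. Outside the range of $\xi$ they are extended in any invariant, polynomially bounded way. Each of $sF$ and $s'F'$ is treated as one more possible element of $X$, called a *mark*, which occupies a box containing its support. The number $|X|$ counts plaquettes only.

### C. Propagators

**Lemma 1.** *There is a $\kappa>0$ such that for all $h$, all $z\ge0$, and the restriction of $K_h$ to any set of variables,*

$$|(K_h+z)^{-1}(x,y)|\le\frac C{1+z}\,e^{-a|x_0-y_0|-20\kappa|x-y|_1}.$$

*Proof.* Give each variable the time $t$ of its site or link midpoint, and conjugate $K_h$ by $e^{\pm at}$. Only the terms with a time derivative change. Such a term is $|\psi'-\psi+\psi''|^2$, where $\psi'$ and $\psi$ lie half a step above and below its center, and $\psi''$ lies at the time of the center. After conjugation its real part is

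$$|\cosh(a/2)(\psi'-\psi)+\psi''|^2-\sinh^2(a/2)|\psi'+\psi|^2\ge-2\sinh^2(a/2)\big(|\psi|^2+|\psi'|^2\big).$$

Each variable occurs as $\psi$ or $\psi'$ at most twice. The conjugated operator therefore has real part at least $4\sinh^2(m/2)-4\sinh^2(a/2)>0$. A further conjugation by $\exp(20\kappa\sum_\mu\pm x_\mu)$ changes it by $O(\kappa)$. Invert it and choose the signs. ∎

Since $H$ is Abelian, the complexification of $K_h$ is block diagonal in the characters $\chi$ of $H$. Use an orthonormal basis adapted to these blocks and closed under complex conjugation. The singlet block does not depend on $h$. The other blocks will be called charged.

In a charged block, let $A_h(x,y)$ be the inverse of the restriction of $K_h$ to the cube of radius $L$ around $x$. For $y$ outside this cube put $B_h(x,y)=-\sum_wA_h(x,w)K_h(w,y)$, and let $B_h(x,y)=0$ inside. The resolvent identity reads $\Delta_h=A_h+B_h\Delta_h$. The kernel $B_h$ is supported on $|x-y|_\infty=L+1$, so it is small by Lemma 1, and

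$$\Delta_h=A_h+\sum_{k\ge1}B_h^kA_h .\tag{6}$$

Each term is a walk made of *steps*. A step from $x$ depends on $h$ only in the cube of radius $L+2$ around $x$.

Attach to each step a shortest lattice path, chosen in a translation-invariant way, and let $h(x\to y)$ be its holonomy. Write

$$B_h(x,y)=\chi\big(h(x\to y)\big)\,[B_1(x,y)+\delta B(x,y)],$$

and likewise for $A_h$. By gauge covariance, $\delta B$ and $\delta A$ depend only on the flux in the cube, and vanish if there is none. A step is called *flagged* if this second term is selected.

Now split $\Delta_h=\Delta^0+D$. In the singlet block, $\Delta^0$ consists of the entries with $|x-y|_\infty\le L$. In the charged blocks it is the symmetric part of the real operator $A_h$. Thus $\Delta^0$ has range $L$, $\|D\|\to0$ as $L\to\infty$, and $c\le\Delta^0\le C$ for large $L$. Moreover,

$$\tfrac12\,\partial\cdot D\,\partial=\sum_\ell D_\ell\,\partial_\ell\partial'_\ell .$$

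The sum runs over *lines* $\ell$. A line is either a single singlet step with $|x-y|_\infty>L$, or a charged walk from the sum in (6) with a choice of flags. It includes a choice of basis vector at each end, and $\partial_\ell,\partial_\ell'$ are the corresponding derivatives.

For the determinant use

$$-\tfrac12\log\det K_h=\tfrac12\int_0^\infty\operatorname{tr}\big[(K_h+z)^{-1}-(1+z)^{-1}\big]\,dz,$$

and insert (6) for $K_h+z$. Up to a constant, the first term of (6) gives $\sum_xu_x$. Here $u_x$ is a bounded function of the flux within distance $L+2$ of $x$, which vanishes if there is none. The other terms give a sum over closed charged walks with flags, called *loops*. Their $z$-integrals converge because they have at least two steps.

Let $|\ell|$ be the number of links in the path of a line or loop, and $\tau(\ell)$ the number of temporal ones. Always $|\ell|>L$. There are at most $1+|\ell|/L$ steps. Each step of a charged walk has at most $CL^4$ choices, and every step obeys the bound of Lemma 1. Hence, for large $L$,

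$$\#\{\ell\ni x:|\ell|=k\}\le e^{\kappa k},\qquad|\text{amplitude of }\ell|\le e^{-a\tau(\ell)-19\kappa|\ell|}.\tag{7}$$

### D. Diagrams

Expand the exponential of the loops, and use

$$\mathbb E_{\Delta_h}[k_X]=\sum_{\{n_\ell\}}\prod_\ell\frac{D_\ell^{n_\ell}}{n_\ell!}\;\mathbb E_{\Delta^0}\Big[\prod_\ell(\partial_\ell\partial'_\ell)^{n_\ell}k_X\Big].\tag{8}$$

The derivatives are moved onto the Gaussian density, so $k_X$ need not be smooth. Equation (8) is the Taylor series of $z\mapsto\mathbb E_{\Delta^0+zD}[k_X]$. By (4) this function is analytic for $|z|\le2$, because $\operatorname{Re}(\Delta^0+zD)^{-1}\ge(1-\theta/2)K_h$ for large $L$. Absolute convergence of all rearrangements follows from Sec. II E.

Let $X^+$ be the set of sites within $\ell^\infty$-distance $3L$ of $X$. The parts of $X$ in the connected components of $X^+$ are called *clumps*. The expectation in (8) factorizes over clumps. The flux of each clump obeys the Bianchi identity separately. The cube of a flagged step, or of a non-zero $u_x$, contains flux from exactly one clump.

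The Gaussian factor of a clump $Y$ depends on $h$ only on the links in $Y^+$. Expand it in the characters of these link variables, i.e. in currents. There are at most $C_L^{|Y|}$ terms, up to a constant for each mark. Each coefficient is bounded by the supremum of the factor. By gauge covariance, the sources of the current cancel the charges of the lines ending on $Y$.

Join each line to the clumps on which it ends. Join each line or loop to the clumps whose flux is seen by its flagged steps. A connected component, together with the fluxes and currents of its clumps, is a *diagram* $\gamma$. An unflagged loop is a diagram by itself.

A diagram has a set $X_\gamma$, a closed flux $f_\gamma$, and a conserved current $j_\gamma$ made of the clump currents and the charged paths. Its support, the union of $X_\gamma^+$ and all paths, is connected. Given the flux, its amplitude depends on $h$ only through the phase $j_\gamma(h)$.

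For a conserved current this phase is a function $\langle j,f\rangle$ of the flux, and it is multiplicative in both arguments. It is the Aharonov-Bohm phase, and it can be evaluated on any surface spanning $j$. The second cohomology of a four-dimensional box relative to its boundary vanishes. Hence every closed flux arises from equally many $h$, and (5) becomes

$$Z\propto\sum_k\frac1{k!}\sum_{\gamma_1,\dots,\gamma_k}\prod_iw(\gamma_i)\prod_{i<j}\big(1+\zeta(\gamma_i,\gamma_j)\big),\tag{9}$$

$$1+\zeta(\gamma,\gamma')=\mathbf 1[X_\gamma^+,X_{\gamma'}^+\text{ neither meet nor are adjacent}]\;\langle j_\gamma,f_{\gamma'}\rangle\langle j_{\gamma'},f_\gamma\rangle .$$

The weight $w(\gamma)$ includes the factors $e^{u_x}$ and the phase $\langle j_\gamma,f_\gamma\rangle$. Note that $|1+\zeta|\le1$.

If $\zeta(\gamma,\gamma')\ne0$, the support of $\gamma$ meets or is adjacent to the bounding box of $\gamma'$. Indeed, that box contains both a surface spanning $j_{\gamma'}$ and the support of a gauge field with flux $f_{\gamma'}$.

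### E. Convergence

**Lemma 2.** *There is an $\varepsilon=\varepsilon(g)\to0$ such that for every clump $Y$ and every multi-index $\alpha$,*

$$|\mathbb E_{\Delta^0}[\partial^\alpha k_Y]|\le\varepsilon^{|Y|}C^{|\alpha|}\sqrt{\alpha!}\,.$$

*A mark $sF$ contributes an additional factor $C_F|s|$.*

*Proof.* Integration by parts replaces $\partial^\alpha$ by a Wick polynomial of degree $|\alpha|$. Its $L^2$ norm is at most $C^{|\alpha|}\sqrt{\alpha!}$, since $\Delta^0\ge c$. By hypercontractivity [19], the $L^r$ norm of such a polynomial is at most $2(r-1)^{|\alpha|/2}$ times its $L^2$ norm.

Use (4) and Hölder's inequality, with exponent $1+\theta$ for $\exp[(1-\theta)\sum_{P\in Y}Q_P]$ and a fixed finite exponent $r$ for the other factors. The form $\sum_{P\in Y}Q_P$ has rank at most $C|Y|$ and is at most $Q$. For large $L$, its eigenvalues relative to the Gaussian action, multiplied by $1-\theta^2$, are at most $1-\theta^2/2$. This factor therefore contributes at most $C^{|Y|}$. The marks have bounded $L^r$ norms.

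For the product of the $\nu_g$, select at least $c|Y|$ plaquettes without common sites, and bound the remaining factors by $C$. The joint density of the selected variables is at most $C^{|Y|}$ times a fixed product Gaussian $\prod d\mu$. The $r$-th moment is thus at most $C^{|Y|}(\int\nu_g^r\,d\mu)^{c|Y|}$, and the integral tends to zero. ∎

The factorials cancel against those in (8). By (7), the sum of $e^{-2\kappa|\ell|}$ over all line ends at a given variable is at most $1/2$ for large $L$. The multinomial theorem, applied at each variable, gives

$$\sqrt{\alpha!}\le\prod_\ell n_\ell!\,e^{2\kappa|\ell|n_\ell}.$$

Up to two additional derivatives change this only by a constant factor, since each can be given the weight $1/4$ in the multinomial theorem. Consequently

$$|w(\gamma)|\le(C_L\varepsilon)^{|X_\gamma|}\prod_{\ell\in\gamma}e^{-a\tau(\ell)-16\kappa|\ell|},\tag{10}$$

with a further factor $C_{F,L}|s|$ for each mark. Lines and loops are counted with multiplicity. Define

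$$\|\gamma\|=|X_\gamma^+|+\sum_\ell|\ell|,\qquad\tau(\gamma)=4|X_\gamma^+|+\sum_\ell\tau(\ell).$$

Let $\hat w(\gamma)$ be the bound (10) multiplied by $\varepsilon^{-|X_\gamma|/2}e^{a\tau(\gamma)+\kappa\|\gamma\|}$. Then

$$\sum_{\gamma\ni x}\hat w(\gamma)\,e^{2\kappa\|\gamma\|}\le\sigma,\tag{11}$$

where $\sigma$ can be made arbitrarily small by taking first $L$ large and then $g,s,s'$ small.

To see this, sum over fluxes, currents and multiplicities. What remains is a sum over connected sets of objects $o$, namely paths and neighborhoods of plaquettes or marks. Their weights $\rho(o)$ are at most $2e^{-13\kappa|\ell|}$, $C_L\varepsilon^{1/2}$ and $C_{F,L}|s|$, respectively. Let $|o|$ be the number of sites of $o$. By (7), $\sigma=\sup_x\sum_{o\ni x}\rho(o)e^{\kappa|o|}$ is arbitrarily small. If $9\sigma\le\kappa$, induction on the depth of a spanning tree bounds the sum over connected sets containing $o$ by $\rho(o)e^{\kappa|o|}$. This proves (11).

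If $\zeta(\gamma,\gamma')\neq0$, a site of $\gamma$ lies within distance $\|\gamma'\|+2$ of $\gamma'$. For small $\sigma$, (11) therefore gives

$$\sum_{\gamma'}|\zeta(\gamma,\gamma')|\,\hat w(\gamma')e^{\kappa\|\gamma'\|}\le2\|\gamma\|\,\sigma\sum_ye^{-\kappa(|y|_\infty-2)}\le\kappa\|\gamma\|.$$

Together with $|1+\zeta|\le1$, this is the hypothesis of Theorem 1 of [17]. That theorem states that the logarithm of (9) is the absolutely convergent sum over *clusters* $\Gamma=(\gamma_1,\dots,\gamma_k)$ of

$$\Phi(\Gamma)=\mathcal U(\Gamma)\prod_iw(\gamma_i),\qquad\mathcal U(\Gamma)=\frac1{k!}\sum_{\text{connected graphs}}\ \prod_{\text{edges}}\zeta .$$

It also states that $\sum_kk\sum_{\gamma_2,\dots,\gamma_k}|\mathcal U|\prod_{i\ge2}\hat w(\gamma_i)\le e^{\kappa\|\gamma_1\|}$. Extending $|X|$, $\tau$ and $\|\cdot\|$ additively to clusters, it follows that

$$\sum_{\Gamma\ni x}|\Phi(\Gamma)|\,\varepsilon^{-|X_\Gamma|/2}e^{a\tau(\Gamma)+\kappa\|\Gamma\|}\le\sigma .\tag{12}$$

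This also holds with the weights replaced by their bounds (10), which do not depend on $\Lambda$.

Expectation values are derivatives in $s$ and $s'$. In particular, $\langle F;F'\rangle$ is the sum over clusters containing each mark exactly once. Once a cluster is far from the boundary, it depends on $\Lambda$ only through the singlet covariance, which converges. Dominated convergence gives a translation-invariant limit. The diameter of a cluster is at most $C\|\Gamma\|$, so correlations decay exponentially.

Clusters without plaquettes contain no flux, and they sum to the Gaussian correlator at $h=1$. Hence, if $F$ and $F'$ are polynomially bounded in $\xi$ uniformly in $g$,

$$\mathcal G_{FF'}(t,p)=\mathcal G^{\rm free}_{FF'}(t,p)+O(\varepsilon^{1/2})\tag{13}$$

uniformly in $p$.

### F. One-particle poles

Call a time interval $[t,t+1]$ *occupied* in a cluster if one of its ends is the time of a site of some $X_\gamma^+$, or if a charged step crosses it. Call it a *bottleneck* if it is unoccupied and crossed by exactly one singlet line. Two facts are needed.

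First, nothing but singlet lines acts across an unoccupied interval. The sets $X^+$ on its two sides are not adjacent. The currents on each side are separately conserved. They have spanning surfaces on their own side, so they do not link the flux on the other side. Thus, if the cluster has parts on both sides, a singlet line crosses the interval.

Second, an interval which is occupied only by charged steps is crossed at least twice, because a single crossing would violate current conservation. *This is where the non-singlets drop out of the spectrum.*

It follows that each interval in the time range of a cluster either is a bottleneck or contributes at least $2$ to $\tau(\Gamma)$.

For times $t\ge2$ the singlet propagator factorizes:

$$\sum_{\vec x}e^{-ip\cdot\vec x}\Delta\big(0,(t,\vec x)\big)=\beta(p)\,e^{-t\Omega(p)}\beta'(p),\qquad\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n),\tag{14}$$

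with bounded matrices $\beta,\beta'$. For a scalar the left-hand side is $e^{-t\omega}/(2\sinh\omega)$. For a vector the propagator in momentum space is $(1+dd^\dagger/M^2)/(d^\dagger d+M^2)$, with $d_\mu=e^{ip_\mu}-1$. At the pole $d^\dagger d=-M^2$, so the residue has rank three.

Consider now a cluster contributing to $\mathcal G_{FF'}(t,p)$. Choose the boxes of the two marks to contain $0$ and $(t,\vec x)$. Each maximal run of bottlenecks in $[0,t]$ is crossed by one singlet line. Cut these lines. The cluster splits into a first piece, some middle pieces, and a last piece. Each piece is a cluster with one or two extra singlet derivatives, called legs.

The weight factorizes at each cut. The diagram containing the cut line splits into a lower and an upper part, and every other diagram lies on one side. By the first fact, such a diagram interacts only with diagrams and the part on its own side. The split diagram is thus a cut vertex in the graph sum for $\mathcal U$, so that sum factorizes. The factor $1/k!$ splits by the binomial theorem. Conversely, pieces separated by runs of arbitrary positive lengths join into such a cluster in exactly one way. The joining lines are automatically longer than $L$.

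Let the occupied intervals of a middle piece extend from $t_-$ to $t_+$. Let its incoming leg be at $y$ and its outgoing leg at $x$, and call its weight $\Phi_{yx}$. With the two adjoining lines counted, $[t_-,t_+]$ contains no bottleneck. Therefore

$$2(t_+-t_-)\le\tau(\Gamma)+(y_0-t_-)+(t_+-x_0).\tag{15}$$

Define the $n\times n$ matrix

$$\Sigma(\lambda)=\sum\lambda^{t_+-t_-}e^{-ip\cdot(\vec x-\vec y)}\;e^{-(y_0-t_-)\Omega}\beta'\,\Phi_{yx}\,\beta\,e^{-(t_+-x_0)\Omega},$$

where the sum runs over middle pieces with $y=0$.

For $|\lambda|\le e^{2a}$, inequality (15) and $\Omega\ge a$ bound the power of $\lambda$ times the two exponentials by $e^{a\tau(\Gamma)}$. The legs cost a constant in (10), and there are at most $C\|\Gamma\|^2$ ways to place them. Every middle piece contains a plaquette. By (12), $\Sigma$ is analytic in $|\lambda|<e^{2a}$, and

$$\|\Sigma(\lambda)\|\le C\varepsilon^{1/2}\tag{16}$$

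uniformly in $\lambda$ and $p$.

The same estimate applies to the first and last pieces, using the intervals between the mark and the cut. Their sums are a row vector $I_F(\lambda)$ and a column vector $I'_{F'}(\lambda)$, both analytic in the same disc. Clusters without a bottleneck in $[0,t]$ have $2t\le\tau(\Gamma)$. Their sum $R_{FF'}(\lambda)$ is therefore analytic there as well.

By (14), a run contributes $\sum_{r\ge1}(\lambda e^{-\Omega})^r=\lambda(e^\Omega-\lambda)^{-1}$. Summing over the number of middle pieces gives, initially for small $\lambda$,

$$\big(F,(1-\lambda T_p)^{-1}F'\big)=R_{FF'}(\lambda)+\lambda\,I_F(\lambda)\,\big[e^{\Omega}-\lambda-\lambda\Sigma(\lambda)\big]^{-1}I'_{F'}(\lambda).\tag{17}$$

The matrix in brackets is the same for *all* observables.

### G. Counting the states

*There are no additional states.* Equation (17) continues every matrix element of the resolvent meromorphically to $|\lambda|<e^{2a}$. Observables are dense in the Hilbert space. By Stieltjes inversion, the spectrum of $T_p$ of modulus greater than $e^{-2a}$ therefore consists of eigenvalues $1/\lambda_0$, where $\lambda_0$ is a zero of

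$$\det\big[e^\Omega-\lambda-\lambda\Sigma(\lambda)\big].$$

The multiplicity of such an eigenvalue is at most the order $k$ of the zero. Indeed, by the local Smith normal form, the inverse matrix is a sum of analytic rank-one matrices multiplied by $(\lambda-\lambda_0)^{-k_i}$, with $\sum k_i=k$. The residue of (17) thus has rank at most $k$ on any finite family of observables. Up to a factor, this residue is the spectral projection.

Let $\rho=\sup\|\lambda\Sigma\|$, which tends to zero by (16). Take a circle $|\lambda|=r<e^{2a}$ at distance greater than $\rho$ from all $e^{\omega_j}$. No zero crosses it when $\Sigma$ is scaled to zero. Hence it encloses as many zeros as there are $e^{\omega_j}<r$. The excluded radii have total length at most $2n\rho$. It follows that

$$E_j(p)\ge\min\{\omega_j(p),2a\}-o(1)\tag{18}$$

uniformly in $p$ and $j$.

*All singlets are present.* The singlet components of $\eta_0$ and of the three spatial $W_{0i}$ at the origin are invariant under the residual symmetry. They therefore define $n$ gauge-invariant observables at time zero. Their free correlator is block diagonal, with blocks

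$$\frac{e^{-t\omega}}{2\sinh\omega}\qquad\text{and}\qquad\frac{e^{-t\omega}}{2\sinh\omega}\Big(\delta_{ik}+\frac{d_i\bar d_k}{M^2}\Big),$$

up to transposition. At $t=0$ it is uniformly positive definite. The Rayleigh-Ritz principle and (13) at $t=0,1$ give $E_j(p)\le\omega_j(p)+o(1)$ for $j\le n$. Since $a<m$ was arbitrary, this and (18) prove (a).

*The threshold is sharp.* Let $\psi$ be the projection of $\eta_0$, or of a spatial link field at the origin, onto the lightest mass eigenspace. Then $F=|\psi|^2$ is an observable, whether or not $\psi$ is a singlet. Its free correlator at $p=0$ is $\int d^3k\,\varrho(k)e^{-2t\omega(k)}$ with $\varrho>0$. This has continuous spectrum starting at $2m$.

For any $j$ and $\delta>0$ there are thus $j$ polynomials in $T_0$ whose application to $F$ gives, in the free theory, a $j$-dimensional space with Rayleigh quotients above $e^{-2m}-\delta$. Only finitely many moments enter, so by (13) the same holds for small $g$. This proves (b).

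*The operators and quantum numbers are the predicted ones.* Let $O$ be polynomial, with classical vacuum value $O_0$. If its box contains no flux, $h$ can be gauged to one there. Then $(O-O_0)/g$ is polynomially bounded uniformly in $g$ and converges to the linear FMS term. If the box contains flux, the factor $1/g$ is absorbed by the factor $e^{-c/g^2}$ from (3). Thus (13) applies and gives the first part of (c).

Finally, consider the singlet fields with a given energy below $2m$ at $p=0$. By (13) their spectral measures concentrate at this energy. The spectral projection onto the nearby eigenvalues is therefore injective on their span for small $g$. By (a) it is also surjective. It commutes with the cubic group and with the global symmetries, i.e. the orthogonal maps of the Higgs representation which commute with $G$ and preserve $V$. These act linearly on the singlet fields. This completes the proof. ∎

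## III. Beyond the standard model

### A. 2-Higgs-doublet models

Take $G=SU(2)$ with $N_d$ doublets, and any potential obeying (1) with $v\neq0$. Then $H$ is trivial, and $n=9+(4N_d-3)$. At weak coupling, the spectrum below $2m$ is exactly the part of the tree-level spectrum below $2m$, which comprises three vector bosons and $4N_d-3$ scalars. It does not matter how many doublets condense. This proves, in the present regime, the agreement which was derived in [3] under assumptions on the fluctuations.

In [2] a doubling to six vector bosons was suggested for two condensing doublets with separate custodial symmetries. Such a potential has a continuous family of minimizing orbits, so it does not obey (1). But there is no doubling at weak coupling once an explicit breaking, however small, selects a single non-degenerate orbit.

The theorem also places no restriction on the ordering of the masses. A scalar lighter than the $W$ is compatible with the FMS mechanism as $g\to0$ at fixed tree-level masses.

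### B. Identical tree-level masses, different spectra

Take $G=U(2)$ with a doublet $\varphi$ and a complex scalar $\varsigma$ transforming with $(\det)^q$. Use the quartic potential

$$V=\lambda_1(|\varphi|^2-v_1^2)^2+\lambda_2(|\varsigma|^2-v_2^2)^2 .$$

Its minima form one orbit, and (1) holds. The stabilizer is $H=\{\operatorname{diag}(z,1):z^q=1\}\cong\mathbb Z_q$. For $qv_2=v_1$ the vector masses are, for every $q\ge1$,

$$M^2/v_1^2=\tfrac12,\ \tfrac12,\ \tfrac12(3\pm\sqrt5).$$

The first two belong to $W^\pm$. Choose $\lambda_1,\lambda_2$ such that the two scalar masses are independent of $q$ and larger than the $W$ mass. Then $W^\pm$ lie below $2m$.

For $q=1$ the group $H$ is trivial, and the six polarization states of $W^\pm$ are in the spectrum. For $q=2$ the $W^\pm$ are odd under $H$, and no observable creates them. Two weakly coupled theories with identical tree-level masses thus have different numbers of gauge-invariant particles.

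### C. Grand-unified theories

The mismatch can be complete for a simple group. Take $G=SO(N)$, $N\ge3$, with a traceless symmetric tensor $\phi$. Let $v$ be diagonal with distinct eigenvalues $v_i$, and let

$$V=\lambda\sum_{k=2}^N(\operatorname{tr}\phi^k-\operatorname{tr}v^k)^2 .$$

The power sums fix the eigenvalues, so the minima form one orbit. It is non-degenerate because the Vandermonde determinant of the $v_i$ does not vanish. Hence (1) holds.

The stabilizer $H\cong\mathbb Z_2^{N-1}$ consists of the diagonal sign matrices of determinant one. The generator in the $ij$ plane has $M^2=(v_i-v_j)^2$ and transforms with the product of the $i$-th and $j$-th signs. Thus $\mathfrak g^H=0$, while the $N-1$ scalars are singlets.

For $SO(10)$, perturbation theory has 45 massive vector bosons, and none of them appears as a state created by an observable. If $\lambda$ is large enough that all scalars lie above $2m$, part (b) gives

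$$\lim_{g\to0}E_1(0)=2m .$$

The gauge-invariant mass gap is then twice the perturbative one.

## IV. Summary

The use of the FMS mechanism as a constraint in [2] was conditional on a non-perturbative check of masses and multiplicities. That check has been given here for all weakly coupled lattice theories of the form (2) with a single non-degenerate vacuum orbit and finite Abelian stabilizer. Below the two-particle threshold there are exactly the singlets: each of them occurs, and no local operator creates anything else. Non-singlets still determine where the threshold lies.

The result has definite limits. The lattice spacing is fixed, and the allowed range of $g$ depends on the masses in lattice units. Fermions, and hence technicolor, are not treated. Neither are non-Abelian or continuous unbroken groups, which include those of realistic grand-unified theories.

The theorem also concerns only states created from the vacuum by local operators. As in $\mathbb Z_2$ gauge theory [14], the missing vector bosons may exist in charged superselection sectors. These sectors would have to be examined before a mismatch could be used to exclude a model.
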